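# Hard Attention Transformers Inside AC⁰: Optimal Circuits and a Depth-Two Separation

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized unique hard attention Transformers (GUHAT) recognize only languages in AC⁰ (Hao et al., 2022), and the inclusion is proper (Barceló et al., 2024). We strengthen both results. A GUHAT with $K$ layers and $H$ heads has polynomial-size circuits of depth $K+1$, and circuits of depth $K+2$ and size $O(n^{(H+1)^K-1}\log n)$. The depth $K+1$ and the size exponent are both optimal. We then show that GUHAT does not even contain the DNFs of width five: no GUHAT can decide whether a string has five evenly spaced 1s. With a constant number of heads this takes $\Omega(\log n/\log\log n)$ layers, although $O(\log n)$ layers suffice for every language. It follows that each additional layer adds power, that GUHAT is not closed under concatenation, and that GUHAT is the bottom of a dense strict hierarchy whose union is AC⁰.

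## 1 Introduction

The expressive power of the Transformer architecture (Vaswani et al., 2017) is often studied through formal models of self-attention. In *unique hard attention*, each head reads a single position of maximum score. The most general such model, GUHAT, allows arbitrary activation values and arbitrary local functions (Hahn, 2020). Hao et al. (2022) proved that GUHAT is contained in AC⁰. Barceló et al. (2024) showed that the containment is proper, using a language that requires circuits of depth three. These results leave open what a layer is worth in circuit depth and size, and how much of AC⁰ lies beyond the model.

Our first contribution is an optimal form of the AC⁰ simulation (Theorem 1). Each layer costs exactly one level of circuit depth, and the circuit size is determined up to a factor of $O(\log^2 n)$.

Our second contribution is a lower bound showing that GUHAT misses very simple parts of AC⁰ (Theorem 2). The language AP5, consisting of the strings with five evenly spaced 1s, is a disjunction of $O(n^2)$ conjunctions of five bits. We prove that it is as hard for GUHAT as any language at all, up to a factor of $O(\log\log n)$ in the number of layers. This answers the question of Hao et al. about closure under concatenation. The same method gives a multi-layer lower bound for the Match3 problem of Sanford et al. (2023) under unique hard attention.

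Let a subscript denote the number of layers or the circuit depth, and let $\mathrm{GUHAT}[a]$ be GUHAT with inputs padded to length $n^a$. For the restricted model UHAT defined below, all $K\ge1$, and all $1<a<b$, we obtain the following relationships.

$$\mathrm{GUHAT}_K\subseteq \mathrm{AC}^0_{K+1},\qquad \mathrm{UHAT}_K\not\subseteq \mathrm{AC}^0_{K},$$

$$\text{2-DNF}\subseteq\mathrm{GUHAT},\qquad \text{5-DNF}\not\subseteq\mathrm{GUHAT},$$

$$\mathrm{GUHAT}\subsetneq\mathrm{GUHAT}[a]\subsetneq\mathrm{GUHAT}[b]\subsetneq\mathrm{AC}^0 .$$

## 2 Preliminaries

We write $[i..j]$ for $\{i,\dots,j\}$ and $[P]$ for the truth value of $P$. Logarithms are base 2. Under the distribution $\mu_p$ on $\{0,1\}^n$, the bits are independent and each is 1 with probability $p$.

For $x\in\{0,1\}^n$ and $A\subseteq[1..n]$, the *cube* $Q(x,A)$ is the set of strings that agree with $x$ outside $A$. Let $\varphi$ be a function on $\{0,1\}^n$ with any codomain. A bit $a\in A$ is *relevant* to $\varphi$ on $Q(x,A)$ if flipping it changes $\varphi$ at some point of the cube. A set $B$ is *pivotal* for $\varphi$ at $x$ if every bit of $B$ is relevant on $Q(x,B)$. We use three immediate facts.

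- **(R1)** On $Q(x,A)$, the function $\varphi$ is determined by its relevant bits. The set of these bits is therefore pivotal at $x$.
- **(R2)** If $\varphi$ is a function of $\varphi_1$ and $\varphi_2$, then every bit relevant to $\varphi$ is relevant to $\varphi_1$ or to $\varphi_2$.
- **(R3)** Whether $B$ is pivotal at $x$ does not depend on the bits of $x$ in $B$.

## 3 Circuit Complexity

### 3.1 Boolean Circuits

Our circuits have AND and OR gates of unbounded fan-in. Their inputs are constants and the literals $[x_i=\sigma]$ and $[x_i\ne\sigma]$. Over $\{0,1\}$ these are the usual literals; encoding a larger alphabet in binary costs one more level, of bounded fan-in. *Size* is the number of wires, and *depth* is the largest number of gates on a path.

The class $\mathrm{AC}^0_D$ consists of the languages with circuit families of polynomial size and depth at most $D$, and $\mathrm{AC}^0=\bigcup_D\mathrm{AC}^0_D$. An $r$-DNF is an OR of *terms*, each an AND of at most $r$ literals.

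**Definition 1.** The language AP5 consists of the strings $x\in\{0,1\}^*$ such that $x_i=x_{i+e}=x_{i+2e}=x_{i+3e}=x_{i+4e}=1$ for some $i,e\ge1$.

### 3.2 Two Classical Results

Let $S_{D,m}$ be the read-once formula whose tree is complete and $m$-ary of depth $D$, with an OR at the root and alternating levels of AND and OR. Its *dual* exchanges the two kinds of gate.

**Fact 1** (Håstad, 1986). *For fixed $D\ge2$, the functions $S_{D,m}$ have no circuits of depth $D-1$ and size polynomial in $m$.*

Håstad's formulas have unequal fan-ins, but they are restrictions of $S_{D,m}$ or its dual, so his theorem implies this form.

A *$\lambda$-random restriction* independently leaves each variable free with probability $\lambda$, and otherwise fixes it to a uniform bit.

**Fact 2** (Håstad's switching lemma; Thapen, 2022, Lemma 1). *Consider a list of terms with at most $\omega$ literals each, and let $\lambda<1/9$ and $s>0$. After a $\lambda$-random restriction, except with probability at most $(9\lambda\omega)^s$, a decision tree of depth less than $s$ finds the first satisfied term or reports that there is none.*

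The cited lemma bounds the depth of the canonical decision tree. That tree processes the terms in order and halts at the first satisfied one, so it identifies that term as well as the value of the disjunction.

## 4 Hard Attention Transformers

### 4.1 General Framework

We define the model one input length at a time, so that its parameters may grow.

**Definition 2.** A *$(K,H,N)$-network* for inputs of length $n<N$ has $K\ge1$ layers, $H\ge1$ heads and $N$ positions. Position $i\le n$ holds the input symbol $x_i$. The remaining positions hold fixed padding symbols, with an end marker at position $N$. The network computes as follows.

- The initial activation values are $y_i^{(0)}=f(x_i,i)$.
- In layer $k$, head $h$ at position $i$ *selects* the leftmost $j$ maximizing the real score $f^{\rm att}_{k,h}(y_i^{(k-1)},y_j^{(k-1)})$, and returns $b_{i,k,h}=y_j^{(k-1)}$.
- The new activation value is $y_i^{(k)}=f^{\rm act}_k(y_i^{(k-1)},b_{i,k,1},\dots,b_{i,k,H})$.
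- The output is $g(y_N^{(K)})\in\{0,1\}$.

All of these functions are arbitrary.

For real $a\ge1$, the class $\mathrm{GUHAT}[a]$ consists of the languages recognized by a sequence of networks with constant $K$ and $H$ and with $N=\lfloor n^a\rfloor+1$. We put $\mathrm{GUHAT}=\mathrm{GUHAT}[1]$. This is the class of Hao et al. (2022), because their input function receives the length of the input.

In the subclass UHAT, activation values are rational vectors of fixed dimension, and the initial value is a token embedding plus a position embedding. Scores are bilinear, and $f^{\rm act}_k$ and $g$ are computed by ReLU networks. Only the position embedding may depend on $n$.

### 4.2 Normal Form

A network is in *normal form* if $y_i^{(0)}=(x_i,i)$ and each $f_k^{\rm act}$ returns the tuple of its arguments. Every network has an equivalent one in normal form with the same parameters (Hao et al., 2022, Lemma 1). Indeed, by induction the original activation values are functions of these tuples, and hence so are the scores and the output. We assume normal form in all arguments about arbitrary networks.

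Each activation value then includes its own position. A head can therefore be *confined* to any nonempty set of positions, by giving the others a sufficiently low score. In particular, the model covers masking, and extra padding never reduces its power.

### 4.3 Prior Results for These Models

The simulation of Hao et al. (2022) spends eleven circuit levels per layer, counting negations. Barceló et al. (2024) prove that approximate majority is an AC⁰ language beyond unique hard attention; see also Ryvkin (2025) and the survey of Kolaitis and Sengupta (2026). They use Hahn's (2020) result that fixing a small fraction of the input can fix the output. Every DNF of bounded width has that property, so this criterion cannot exclude AP5.

Ryvkin (2025) shows that for each $K$, some larger number of layers gives a larger class. Yang et al. (2024) prove a layer hierarchy for masked Transformers whose activation values range over a finite set. London and Kanade (2025) show that constant-precision Transformers with polynomial padding capture AC⁰, and they also obtain a layer hierarchy with gaps. Sanford et al. (2023) prove a one-layer lower bound for Match3 and conjecture a multi-layer one, both for softmax attention.

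Our lower bound adapts the method of Rossman (2008, 2010) and Li et al. (2017) for subgraph detection in AC⁰. From that work we take the idea of planting a witness in a random input and locating a gate that depends on an intermediate part of it. We also take the idea of ordering a gate's inputs at random in order to count gates rather than wires. Lin (2026) transfers such bounds to $k$-SUM for large $k$. Restricting processors that hold unbounded information goes back to Beame and Håstad (1989). The circuit lower bounds cannot be applied to GUHAT directly: AP5 has quadratic-size circuits, and by Theorem 1(d) no fixed polynomial bounds the circuit size of GUHAT.

## 5 Some Languages in GUHAT

We first record constructions against which our bounds can be compared.

**Proposition 1.**

(a) *Every 2-DNF is computed by a $(2,1,n+1)$-network.*

(b) *If $N>n$, every DNF with at most $N$ terms is computed by a $(2,1,N)$-network.*

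(c) *Every Boolean function of $n$ symbols is computed by a $(\lceil\log_{H+1}(n+1)\rceil,H,n+1)$-network.*

*Proof.* For (a), position $i$ gives $j$ score 1 if $x_i$ and $x_j$ by themselves satisfy a term, and score 0 otherwise. For (b), position $i$ gives score 1 to the positions that falsify a literal of the $i$th term. In both cases each position learns whether it has found a satisfied term, and the second layer searches for one that has.

For (c), in layer $k$ head $h$ at position $i$ selects position $i-h(H+1)^{k-1}$, if it exists. After $k$ layers, each position knows the $(H+1)^k$ symbols ending there. ∎

Next we define a language $\mathrm{TREE}_K$. Given a binary string of length $n\ge2$, let $m$ be the largest integer with $2m^K\le n$. Level 0 consists of the first $2m^K$ bits. For $1\le k<K$, bit $i$ of level $k$ is the NOR of the bits $j$ of level $k-1$ with $\lceil j/m\rceil=i$.

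Level $K-1$ has $2m$ bits. Let $\alpha$ be the OR of the first $m$, and $\beta$ the OR of the rest. The string is accepted if $\alpha\vee\neg\beta$. Strings of length less than 2 are immaterial, and we let the network below decide them.

**Proposition 2.** *$\mathrm{TREE}_K$ is recognized by a UHAT with $K$ layers and one head.*

*Proof.* Put $\rho_j=\lceil j/m\rceil$. Position $j$ stores a bit $z_j$, initially $x_j$ (or 0 at the end marker). It also stores the numbers $1$, $j$, $j^2$, $\rho_j$, $\rho_j^2$, $[j\le m]$ and $[j>2m]$, supplied by the position embedding.

In each of the first $K-1$ layers, position $i$ gives $j$ the bilinear score $z_j-2(i-\rho_j)^2$ and replaces its own bit by one minus the selected bit. A position representing a gate selects one of the gate's children, and selects a child with bit 1 if possible. Thus layer $k$ computes level $k$.

The last layer uses the score $z_j-2[j>2m]$. It selects the leftmost 1 among the first $2m$ bits, or position 1 if there is none. The selected $j$ satisfies $j\le m$ exactly when $\alpha\vee\neg\beta$, so we output this flag. All the activation functions are affine. ∎

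## 6 From GUHAT to Optimal Circuits

The following is our strengthening of the theorem of Hao et al. (2022).

**Theorem 1.** *Fix $K,H\ge1$ and let $w=(H+1)^K$. Every language $L$ recognized by a GUHAT with $K$ layers and $H$ heads has*

(a) *circuits of depth $K+1$ and polynomial size, whose output gate may be chosen to be either OR or AND; and*

(b) *circuits of depth $K+2$ and size $O(n^{w-1}\log n)$.*

*Part (a) also holds with polynomial padding. Conversely,*

(c) *some language recognized by a UHAT with $K$ layers and one head is not in $\mathrm{AC}^0_K$; and*

(d) *some language recognized by a GUHAT with $K$ layers and $H$ heads requires size $\Omega(n^{w-1}/\log n)$ at any depth.*

The idea is to have a gate for each possible activation value, rather than for each bit of its encoding. Attention then becomes a single NOR.

*Proof of (a).* Let $V_k$ be the set of values that occur in layer $k$ on some input of length $n$. Such a value is a nested tuple of $(H+1)^k$ symbol–position pairs, the first of which gives its own position. Hence each position has $O(N^{(H+1)^k-1})$ values. Let $E_v$ be the condition that $v$ is *present*, meaning that it is the value at its position on the current input. Exactly one value is present at each position of each layer.

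For $v=(u,u_1,\dots,u_H)\in V_k$, let $X(v)\subseteq V_{k-1}$ consist of:

- every value other than $u$ at the position of $u$;
- for each $h$, every value other than $u_h$ at the position of $u_h$;
- for each $h$, every value that *beats* $u_h$, meaning that its score from $u$ under head $h$ is higher, or is equal and its position is further left.

If $v$ is present, then no member of $X(v)$ is. Conversely, suppose no member of $X(v)$ is present. The first two clauses force $u$ and every $u_h$ to be present, and the third forces head $h$ to return $u_h$. Therefore

$$E_v=\bigwedge_{u'\in X(v)}\neg E_{u'},\qquad \neg E_v=\bigvee_{u'\in X(v)}E_{u'}.$$

In layer 0, these conditions are literals or constants. So both $E_v$ and $\neg E_v$ are computed at depth $k$ for all $v\in V_k$, with $O(|V_k||V_{k-1}|)$ wires at that level.

The output is the OR of $E_v$ over the accepting values at position $N$ of layer $K$. It is also the AND of $\neg E_v$ over the rejecting ones. The size is polynomial in $N$. ∎

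*Proof of (b).* Let $w'=(H+1)^{K-1}$, so that $2w'\le w$. Keep the first $K-1$ levels of the circuit above. If $K\ge2$, then $w'\ge2$, and these levels have $O(n^{3w'/2})=O(n^{w-1})$ wires.

For each head $h$ of layer $K$ and each $u\in V_{K-1}$ at position $N$, list $V_{K-1}$ by decreasing score from $u$. Break ties by increasing position, and then arbitrarily. For every dyadic interval of the list, add a gate computing the AND of $\neg E_{u'}$ over that interval. There are $O(n^{w'-1})$ lists of length $O(n^{w'})$, so these gates use $O(n^{2w'-1}\log n)$ wires.

A value $(u,u_1,\dots,u_H)$ at position $N$ is present exactly when $u$ and all the $u_h$ are present, and no predecessor of any $u_h$ in its list is present. Every prefix of a list is a union of $O(\log n)$ dyadic intervals, so this condition is an AND of $O(\log n)$ existing gates. There are $O(n^{w-1})$ such values, and a final OR completes a circuit of depth $K+2$. ∎

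*Proof of (c).* By Proposition 2, it suffices to show that $\mathrm{TREE}_K\notin\mathrm{AC}^0_K$. Suppose otherwise, and take $n=2m^K$. The functions $\alpha$ and $\beta$ have disjoint variables, and each is $S_{K,m}$ up to negation of inputs.

If the output gate of the circuit is an OR, fix the variables of $\alpha$ so that $\alpha=0$, leaving a circuit for $\neg\beta$. If it is an AND, fix the variables of $\beta$ so that $\beta=1$, and use De Morgan's laws to obtain a circuit for $\neg\alpha$. Either way, negating inputs if necessary gives a polynomial-size circuit for the dual of $S_{K,m}$, with depth at most $K$ and an OR at the output.

The function $S_{K+1,m}$ is an OR of $m$ copies of this dual. Merging the top gates gives it a polynomial-size circuit of depth at most $K$, contradicting Fact 1. ∎

*Proof of (d).* Mark off blocks $1,\dots,w-1$ of the input, each of length $m=\lfloor n/(w-1)\rfloor$. Let block 0 consist of the end marker. Consider inputs with exactly one 1 in each of the blocks $1,\dots,w-1$. Call that position the *leader* of its block, and call the end marker the leader of block 0.

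In layer $k$, head $h$ at a position in block $i$ selects the leader of block $i+h(H+1)^{k-1}$, if that block exists. By induction, after $k$ layers the leader of block $i$ knows the leaders of all existing blocks from $i$ to $i+(H+1)^k-1$. After $K$ layers the end marker knows every leader.

By varying $g$, we thus obtain at least $2^{m^{w-1}}$ different Boolean functions. Circuits of size $S$ compute only $2^{O(S\log(S+n))}$ functions, so one of ours requires size $\Omega(n^{w-1}/\log n)$. Choose such a function for each $n$. ∎

Applying (c) with $K+1$ layers and (a) with $K$ layers gives a hierarchy without gaps.

**Corollary 1.** *For every $K\ge1$, some language recognized by a UHAT with $K+1$ layers and one head is not recognized by any GUHAT with $K$ layers, even with polynomial padding and any constant number of heads.*

## 7 Depth-Two Languages Outside GUHAT

We now prove a lower bound for every monotone DNF whose terms are sufficiently spread out.

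**Definition 3.** Let $2\le d\le r$ be integers, and let $c,q\ge1$. A family $\mathcal A$ of $r$-element subsets of $[1..n]$ is *$(d,c)$-spread of order $q$* if $|\mathcal A|\ge q^d/c$ and, for $0\le i\le d$, every $i$-element set lies in at most $cq^{d-i}$ members of $\mathcal A$. We write $F_{\mathcal A}(x)=\bigvee_{A\in\mathcal A}\bigwedge_{a\in A}x_a$.

**Theorem 2.** *For all $r,d,c$ there is a constant $C$ with the following property. If $\mathcal A$ is a family of $r$-element sets that is $(d,c)$-spread of order $q$, and a $(K,H,N)$-network computes $F_{\mathcal A}$, then*

$$N\cdot\bigl(CH\log(NKH)\bigr)^{4dK}\ \ge\ q^{\,d-2d(d-1)/r}.$$

The proof plants a random term in a sparse random input. The output is likely to depend on at least $d$ bits of this term. We show that one of roughly $N$ intermediate results must then depend on between $d$ and $2d-2$ of them, whereas any single intermediate result is unlikely to do so.

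Throughout this section, constants may depend on $r$, $d$ and $c$, and we put

$$s=\lceil\log(N^{2d}KH)\rceil,\qquad t=Hs,\qquad \lambda=(36t)^{-K}.$$

### 7.1 Activation Values Have Few Pivotal Sets

**Lemma 1.** *Take a $(K,H,N)$-network on binary inputs, fix any subset of its input bits, and apply a $\lambda$-random restriction to the rest. Except with probability at most $NKH2^{-s}$, every activation value is computed by a decision tree of depth at most $t$.*

*Proof.* Apply the restriction as $K$ successive $1/(36t)$-random restrictions. Suppose that after $k-1$ rounds, all values of layer $k-1$ have trees of depth at most $t$. This holds for $k=1$.

Fix a position $i$ and a head $h$. For each position $j$, each leaf of the tree for $y_i^{(k-1)}$, and each leaf of the tree for $y_j^{(k-1)}$, form the conjunction of the literals on the two paths. Discard contradictory conjunctions. Each remaining term has at most $2t$ literals, and it determines both values and hence their score. List the terms by decreasing score, breaking ties by increasing $j$.

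Every input satisfies exactly one term for each $j$. The first satisfied term therefore determines both $y_i^{(k-1)}$ and $b_{i,k,h}$. By Fact 2, after round $k$ this term is found by a tree of depth less than $s$, except with probability at most $(9\cdot2t/(36t))^s=2^{-s}$.

Running the trees for the $H$ heads in succession computes $y_i^{(k)}$ in depth at most $Hs=t$. Later restrictions do not increase this depth. A union bound over $k$, $i$ and $h$ finishes the proof. ∎

**Lemma 2.** *Let $\varphi$ be a function of one activation value of a $(K,H,N)$-network on binary inputs. For $0<p\le1/2$ and $1\le\ell\le2d-2$,*

$$\sum_{|B|=\ell}\ \Pr_{x\sim\mu_p}[B\text{ is pivotal for }\varphi\text{ at }x]\ \le\ 2^{\ell^2+1}\,p^{-\ell}\,(36t)^{(K+1)\ell}.$$

*Proof.* Generate $x$ in three steps. First fix each bit to 0 independently with probability $1-2p$. Then apply a $\lambda$-random restriction to the other bits, and let $U$ be the set of bits still free. Finally fill in $U$ uniformly. Then $x\sim\mu_p$, each bit lies in $U$ with probability $2p\lambda$, and the pairs $(x_i,[i\in U])$ are independent.

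Let $Z$ be the number of $\ell$-element sets $B\subseteq U$ that are pivotal at $x$. By (R3), the events "$B\subseteq U$" and "$B$ is pivotal at $x$" involve disjoint coordinates. Hence $\mathbb E Z$ is $(2p\lambda)^\ell$ times the sum we wish to bound.

Suppose the restricted $\varphi$ has a decision tree of depth at most $t$. Let $B\subseteq U$ be pivotal, and let $B'\subsetneq B$. Some bit of $B\setminus B'$ must be queried on the path of some point of $Q(x,B')$. Otherwise, every point of $Q(x,B)$ would follow the same path as the point of $Q(x,B')$ that agrees with it on $B'$, and no bit of $B\setminus B'$ would be relevant.

Thus $B$ can be built one element at a time, with at most $2^it$ choices when $i$ elements have been chosen. This gives $Z\le2^{\ell^2}t^\ell$.

In every case $Z\le N^\ell$. By Lemma 1, the restrictions for which there is no such tree contribute at most $NKH2^{-s}N^\ell\le1$ to $\mathbb EZ$. So $\mathbb EZ\le2^{\ell^2+1}t^\ell$, and dividing by $(2p\lambda)^\ell$ gives the claim. ∎

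### 7.2 A Small Family of Intermediate Results

A head compares $N^2$ pairs of positions, which is too many for our union bound. The next lemma reduces the count to $O(N\log^2N)$.

For a layer $k$, a position $i$, a head $h$ and a set $J\subseteq[1..N]$, define the *probe* $P_{k,i,h,J}$ to be the tuple

$$\bigl(y_i^{(k-1)},\ b_{i,k,1},\dots,b_{i,k,h-1},\ b\bigr),$$

where $b$ is the value that head $h$ would return if confined to $J$. The last entry is omitted when $J=\varnothing$. Each probe is a function of one activation value of some $(K,H,N)$-network, so Lemma 2 applies to it.

**Lemma 3.** *There is a random family $\mathcal J$ of $O(\log^2N)$ subsets of $[1..N]$, whose distribution depends only on $r$ and $N$, with the following property. Suppose $|A|=r$ and the output of a $(K,H,N)$-network has at least $d$ relevant bits on $Q(x,A)$. Then with probability at least $1/2$, some probe $P_{k,i,h,J}$ with $J\in\mathcal J$ has between $d$ and $2d-2$ relevant bits on $Q(x,A)$.*

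*Proof.* Let $\delta=1/(2\cdot4^r(1+\ln N))$. Choose a uniform permutation $\pi$ of $[1..N]$, and put $J_u=\{\pi(1),\dots,\pi(u)\}$. Call $u$ a *checkpoint* if $u=\min(N,\lfloor(1+\delta)^e\rfloor)$ for some integer $e\ge0$. There are $O(\log^2N)$ checkpoints, and we let $\mathcal J$ consist of the corresponding sets $J_u$.

Call a function *small* if it has fewer than $d$ relevant bits on the cube. The probe $P_{K,N,H,[1..N]}=y_N^{(K)}$ is not small. Among the triples $(k,i,h)$ for which $P_{k,i,h,[1..N]}$ is not small, choose one with least $k$, and then least $h$. This choice does not depend on $\pi$. By minimality, and because initial values have at most one relevant bit, every $y_j^{(k-1)}$ is small. So is $P_{k,i,h,\varnothing}$.

Write $P_u=P_{k,i,h,J_u}$, and let $\tau\ge1$ be least such that $P_\tau$ is not small. The probe $P_\tau$ is a function of $P_{\tau-1}$ and $y^{(k-1)}_{\pi(\tau)}$, since these contain the query, the previous winner and the one new candidate. By (R2), $P_\tau$ has between $d$ and $2d-2$ relevant bits. It remains to show that it is likely to survive unchanged until a checkpoint.

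Call $u$ a *record* if, at some point of the cube, the head confined to $J_u$ selects $\pi(u)$. If $u$ is not a record, then $P_u=P_{u-1}$ on the cube. In particular, $\tau$ is a record.

Condition on $\pi(u+1),\dots,\pi(N)$. This determines $J_u$, and it determines which indices greater than $u$ are records. At most $2^r$ elements of $J_u$ are selected somewhere on the cube, and $\pi(u)$ is uniform in $J_u$. So $u$ is a record with conditional probability at most $2^r/u$.

It follows that two indices $u<u'$ are both records with probability at most $4^r/(uu')$. The probability that there are records $u<u'<(1+\delta)u$ is therefore at most

$$\sum_{u=1}^N\delta u\cdot\frac{4^r}{u^2}\ \le\ \delta\,4^r(1+\ln N)=\frac12 .$$

If there is no such pair, then $P_u=P_\tau$ on the cube for every $u\le N$ with $\tau\le u<(1+\delta)\tau$. Some power of $1+\delta$ lies in $[\tau,(1+\delta)\tau)$, so this range contains a checkpoint. ∎

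### 7.3 Proof of Theorem 2

Let $\varepsilon=1/(2^{r+1}c)$ and $p=\varepsilon q^{-d/r}$. Independently choose $x\sim\mu_p$, a uniform $A\in\mathcal A$, and the family $\mathcal J$ of Lemma 3.

Call $A'\in\mathcal A$ a *rival* if $|A'\cap A|<d$ and $x$ is 1 throughout $A'\setminus A$. For each $A$, the expected number of rivals is at most

$$\sum_{i=0}^{d-1}\binom ri\,c\,q^{d-i}p^{r-i}=\sum_{i=0}^{d-1}\binom ri\,c\,\varepsilon^{r-i}q^{-i(1-d/r)}\le2^rc\,\varepsilon=\frac12 .$$

So with probability at least $1/2$ there is no rival. In that case $F_{\mathcal A}$ is 0 at every point of $Q(x,A)$ with fewer than $d$ ones in $A$, and it is 1 at the point that is 1 throughout $A$. By (R1), it has at least $d$ relevant bits on the cube.

By Lemma 3 and (R1), the following event thus has probability at least $1/4$: for some probe with $J\in\mathcal J$, some set $B\subseteq A$ with $d\le|B|\le2d-2$ is pivotal at $x$.

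We now bound this probability from above. Fix $\mathcal J$, which leaves $O(NKH\log^2N)$ probes. Any set $B$ with $|B|\ge d$ lies in $A$ with probability at most $c/|\mathcal A|\le c^2q^{-d}$, and this event is independent of $x$. A union bound and Lemma 2 give

$$\frac14\le O\!\left(NKH\log^2N\cdot q^{-d}\,p^{-(2d-2)}\,(36t)^{(K+1)(2d-2)}\right).$$

We have $KH\log^2N\le Kt^2\le(36t)^{3K}$ and $(K+1)(2d-2)+3K\le4dK$. Substituting the value of $p$ yields

$$q^{\,d-2d(d-1)/r}=O\!\left(N(36t)^{4dK}\right).$$

Since $t=O(H\log(NKH))$, the theorem follows. ∎

### 7.4 Consequences

**Corollary 2.** *AP5 is not in GUHAT, or in $\mathrm{GUHAT}[a]$ for any $a<6/5$. Every unpadded network with $H$ heads that recognizes it on length $n$ has*

$$K=\Omega\!\left(\frac{\log n}{\log(H\log n)}\right).$$

*Proof.* The set $[1..n]$ contains $\Theta(n^2)$ five-term progressions. Each point lies in at most $5n$ of them, and each pair in at most 10. Theorem 2 applies with $r=5$, $d=2$ and $q=n$, and gives

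$$N\,(CH\log(NKH))^{8K}\ge n^{6/5}.$$

This proves the first claim. For the second, take $N=n+1$. We may assume $K\le\log n$, so that $CH\log(NKH)\le(H\log n)^{O(1)}$, and then take logarithms. ∎

By Proposition 1(c), this bound is tight up to a factor of $O(\log\log n)$, and up to a constant factor when $H\ge\log n$. Circuit depth two is the least possible for such a separation. Indeed, Proposition 1(b) and closure under complement place all of $\mathrm{AC}^0_1$ in GUHAT.

**Corollary 3.** *Neither GUHAT nor UHAT is closed under concatenation.*

*Proof.* Let $L_0$ consist of the strings of length $4e+1$, for $e\ge1$, that have 1s at positions $1,e+1,\dots,4e+1$. Then $\mathrm{AP5}=\{0,1\}^*L_0\{0,1\}^*$, so it suffices to show that $L_0\in\mathrm{UHAT}$.

The position embedding marks these five positions. If the length has the wrong form, it marks only the end marker, whose bit we take to be 0. One head scores a position by twice its mark minus its bit. It selects a marked position, with bit 0 if possible, and the network accepts if the selected bit is 1. ∎

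**Corollary 4.** *For all real $1\le a<b$, we have $\mathrm{GUHAT}[a]\subsetneq\mathrm{GUHAT}[b]$. The union of these classes is $\mathrm{AC}^0$.*

*Proof.* We use the polynomial designs of Nisan and Wigderson (1994). Choose integers $d\ge\max(2,b)$ and $r\ge d$ with $b(1-2(d-1)/r)>a$. For large $n$, let $q$ be the largest prime at most $n^{b/d}/r$. Then $q\ge r$, $rq\le n$ and $q=\Theta(n^{b/d})$.

Identify $[1..r]\times\mathbb F_q$ with a set of input positions. Let $\mathcal A$ consist of the graphs, over $[1..r]$, of the polynomials of degree less than $d$ over $\mathbb F_q$. By interpolation, $\mathcal A$ is $(d,1)$-spread of order $q$.

The DNF $F_{\mathcal A}$ has $q^d\le n^b$ terms, so Proposition 1(b) puts its language in $\mathrm{GUHAT}[b]$. For constant $K$ and $H$, Theorem 2 requires $N\ge n^{b(1-2(d-1)/r)-o(1)}$. The language is therefore not in $\mathrm{GUHAT}[a]$.

The union lies in AC⁰ by Theorem 1(a). The converse is the standard simulation (compare London and Kanade, 2025). Assign each gate a position and evaluate one level per layer, with an OR attending to a true input if there is one, and an AND to a false input. A final layer copies the output to position $N$. ∎

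Finally, we consider an alphabet that grows with the input. The decision version of Match3 asks whether a sequence in $\mathbb Z_M^n$ has three entries, not necessarily at distinct positions, that sum to 0. Sanford et al. (2023) ask each position whether it belongs to such a triple, and one further layer turns those answers into the decision.

**Theorem 3.** *There is a constant $C$ such that, for $n\ge3$ and $M\ge24n^3$, every $(K,H,N)$-network that decides Match3 satisfies $N(CH\log(NKH))^{8K}\ge n^2$.*

*Proof.* Take $r=3$ and $d=2$. Independently choose a uniform three-element set $A\subseteq[1..n]$ and $x\sim\mu_{1/2}$. Then choose a table of symbols $\sigma_i(0),\sigma_i(1)\in\mathbb Z_M$, for $i\in[1..n]$, uniformly subject to

$$\sum_{a\in A}\sigma_a(1-x_a)=0 .$$

Each table defines a network on binary inputs $z$, in which position $i$ reads $\sigma_i(z_i)$.

At $x$, and at each of its three neighbors in $Q(x,A)$, the $n$ symbols read are independent and uniform. Each of these four points is therefore accepted with probability at most $3n^3/M$, so all four are rejected with probability at least $1/2$. The point that differs from $x$ throughout $A$ is always accepted. Hence the output has at least two relevant bits with probability at least $1/2$. By Lemma 3 and (R1), with probability at least $1/4$ some pair $B\subset A$ is pivotal at $x$ for some probe with $J\in\mathcal J$.

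Fix $A$, a pair $B\subset A$, and the indices of a probe. Given $x$, whether $B$ is pivotal depends only on the table entries read on $Q(x,B)$. These omit one summand of the constraint, so they are independent and uniform. The probability that $B$ is pivotal is thus the same as for an unconstrained uniform table, independent of $x$ and $A$.

Apply Lemma 2 to each such table and average. Since $\Pr[B\subset A]=6/(n(n-1))$, a union bound gives

$$\frac14\le O\!\left(NKH\log^2N\cdot n^{-2}\,(36t)^{2(K+1)}\right).$$

We conclude as in Section 7.3. ∎

In particular, an unpadded network of constant depth needs $n^{\Omega(1)}$ heads for Match3, whatever its embedding dimension and precision.

## 8 Discussion and Conclusions

We have determined the circuit depth needed to simulate a $K$-layer GUHAT, and the circuit size up to logarithmic factors. We have also shown that the reverse simulation fails already for DNFs of width five. Although a GUHAT may require circuits of arbitrarily large polynomial size, it has only $n$ positions at which to combine information. Corollary 4 shows that no constant number of layers or heads can make up for a polynomial shortage of positions.

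Several questions remain. Does GUHAT contain every DNF of width three or four? For these widths the exponent in Theorem 2 is at most 1, so our bound does not exclude them. Can depth $K+1$ and size $n^{(H+1)^K-1+o(1)}$ be achieved by the same circuits? With a constant number of heads, can the factor of $\log\log n$ between Corollary 2 and Proposition 1(c) be removed?

Our proofs rely on each head returning the value of a single position. They do not apply to averaging or softmax attention, and Theorem 3 does not settle the softmax conjecture of Sanford et al. (2023).
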